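\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pB}{\mathfrak{p}_{\mathbb{B}}}
\newcommand{\pcv}{\mathfrak{p}_{\mathrm{cv}}}
\newcommand{\tcv}{\mathfrak{t}_{\mathrm{cv}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\err}{\operatorname{err}}
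\newcommand{\cov}{\operatorname{cov}}
\newcommand{\non}{\operatorname{non}}

\begin{document}

\title{Towers, one random real, and projections in the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 46L05}
\keywords{pseudointersection number, tower, random real, $\sigma$-centered forcing, Calkin algebra}

\begin{abstract}
We study the effect of a single random real on the pseudointersection number $\mf p$. Our results are as follows:
\begin{itemize}
\item[(1)] One random real can increase $\mf p$. Consistently $\mf p=\mf s=\om_1$, the continuum is arbitrarily large, and one random real forces $\mathrm{MA}(\sigma$-centered$)$. This answers a question of Hirschorn.
\item[(2)] In $\mathrm{ZFC}$, the value of $\mf p$ after adding one random real equals both the pseudointersection number $\mf p^*$ and the tower number $\mf t^*$ of the Calkin algebra. Thus the Malliaris--Shelah equality holds for projections, and consistently $\mf t<\mf t^*$. This answers a question of Wofsey for these two invariants.
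\item[(3)] Consistently, one random real destroys every tower, and no tower remains a tower in the Calkin algebra.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

We write $A\subseteq^*B$ when $A\setminus B$ is finite. Filters are proper and contain all cofinite sets. A family $\mc A$ of subsets of a countable set has the \emph{strong finite intersection property} (sfip) if each of its finite subfamilies has infinite intersection. A \emph{pseudointersection} of $\mc A$ is an infinite $X$ with $X\subseteq^*A$ for all $A\in\mc A$. A \emph{tower} is a $\subseteq^*$-decreasing sequence of infinite sets, indexed by a regular cardinal (its \emph{height}), which has no pseudointersection. The least size of an sfip family without a pseudointersection is $\mf p$, and the least height of a tower is $\mf t$. For the unbounding, splitting and distributivity numbers $\mf b,\mf s,\mf h$, and for the inequalities $\om_1\le\mf p\le\mf t\le\mf h\le\mf b,\mf s\le\mf c$, see \cite{Bl}. We will use the theorem of M.~Malliaris and S.~Shelah.

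\begin{thm}[see \cite{MS}]\label{ms}
$\mathrm{ZFC}$ proves that $\mf p=\mf t$.
\end{thm}

Let $\BB$ be the measure algebra of $2^\om$ with the product measure $\lam$, that is, the forcing which adds one random real. It is ccc and weakly homogeneous, so there is a cardinal $\pB$ such that $\Vdash_\BB\mf p=\check{\mf p}_\BB$. Among the cardinals in Cicho\'n's diagram, only $\cov(\mc N)$ and $\non(\mc N)$ can be changed by $\BB$ (see \cite{BRS}). J.~Hirschorn proved that $\mf p\le\pB$ (see \cite{Hi00}, \cite{Hi22}). The reverse inequality remained open, and in \cite{Hi22} he singles it out as perhaps the most interesting unsolved problem about $\mf p$.

\begin{que}[Hirschorn]\label{qH}
Is $\mf p$ invariant under adding one random real, that is, is $\pB=\mf p$?
\end{que}

The second problem comes from operator algebras. Order the projections of the Calkin algebra $\mc B(\ell_2)/\mc K(\ell_2)$ by $q\le p$ iff $pq=q$. A family of projections is \emph{centered} if each of its finite subfamilies has a nonzero projection as a lower bound. Let $\mf p^*$ be the least size of a centered family with no such lower bound, and let $\mf t^*$ be the least length of a decreasing sequence of nonzero projections with no such lower bound. Clearly $\mf p^*\le\mf t^*$.

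E.~Wofsey \cite{Wo} showed that $\mf t^*=\mf c$ under $\mathrm{MA}$, and that $\mf t^*<\mf c$ is consistent. He also showed that under $\mathrm{CH}$ some tower acquires a nonzero lower bound when its members are viewed as diagonal projections. He asked whether the ``quantized'' cardinal invariants have the same values as the classical ones. Further quantized invariants were studied by T.~Bice (see \cite{Bi}).

\begin{que}[Wofsey's question for $\mf p$ and $\mf t$]\label{qW}
Is $\mf p^*=\mf p$? Is $\mf t^*=\mf t$?
\end{que}

We show that these questions are equivalent, and that none of the equalities is provable.

\begin{thm}\label{main}$ $
\begin{itemize}
\item[(a)] $\pB=\mf p^*=\mf t^*$.
\item[(b)] Assume $\mathrm{GCH}$ and let $\ka\le\theta$ be uncountable regular cardinals. In a ccc extension, $\mf p=\mf h=\mf s=\ka$ and $\pB=\mf c=\theta$.
\end{itemize}
\end{thm}

The forcing argument builds on the work of J.~Brendle, B.~Farkas and J.~Verner on towers in filters. They replace a name $\dot X$ in a $\sigma$-centered forcing by its countably many \emph{traces} on the centered pieces. If $\dot X$ is forced to be large, for example to meet every block of a partition into finite sets, then the traces are infinite, and so $\dot X$ cannot diagonalize a ground model tower (see \cite[Lem.~4.3 and 4.7]{BFV}). We need the same conclusion for an \emph{arbitrary} name of an infinite set. We get it by giving each condition a budget for errors and holding half of the budget in reserve. Such budgets, and the halving, are used in \cite[Thm.~3.4]{BFV} to add towers to analytic P-filters.

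In Section \ref{convex} we introduce convex pseudointersections and two associated cardinals. In Section \ref{random} we prove that both of them equal $\pB$.

In Section \ref{forcing} we add convex pseudointersections while preserving towers. This proves Theorem \ref{main} (b) and answers Question \ref{qH}.

In Section \ref{calkin} we prove Theorem \ref{main} (a) and answer Question \ref{qW}. Section \ref{questions} contains two remaining problems.

\section{Convex pseudointersections}\label{convex}

A \emph{mean} on a countable set is a probability measure with finite support. Sequences of means converging to a filter, and the related cardinal invariants, were studied by P.~Borodulin-Nadzieja with G.~Plebanek \cite{BP} and with B.~Farkas \cite{BF}. We use the following variant of their notions.

\begin{definition}
Let $D$ be countably infinite and $\mc A\subseteq\mc P(D)$. A \emph{convex pseudointersection} of $\mc A$ is a sequence $(\mu_j)_{j\in\om}$ of means on $D$, with pairwise disjoint supports, such that $\mu_j(A)\to1$ for every $A\in\mc A$.

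Let $\pcv$ be the least size of an sfip family without a convex pseudointersection. Let $\tcv$ be the least $\ka$ such that either $\ka=\mf b$, or some tower of height $\ka$ has no convex pseudointersection.
\end{definition}

Theorem \ref{alltowers} will show that the clause ``$\ka=\mf b$'' cannot be omitted. Note that a subsequence of a convex pseudointersection is again one.

\begin{fact}\label{hump}
Let $(\mu_n)_{n\in\om}$ be probability measures on $D$ such that $\mu_n(F)\to0$ for every finite $F$, and $\mu_n(A)\to1$ for every $A\in\mc A$. Then $\mc A$ has a convex pseudointersection.
\end{fact}
\begin{proof}
Recursively choose $n_0<n_1<\dots$ and pairwise disjoint finite sets $F_j$ with $\mu_{n_j}(F_j)>1-2^{-j}$. The conditional measure $\mu_{n_j}(\,\cdot\mid F_j)$ gives $A$ measure at least $\mu_{n_j}(A)-2^{-j}$.
\end{proof}

\begin{fact}\label{rate}
Let $\ka<\mf b$, and for $\al<\ka$ let $(a^\al_j)_{j\in\om}$ be a sequence of nonnegative reals tending to $0$. Then there is an infinite $J\subseteq\om$ such that $\sum_{j\in J}a^\al_j<\infty$ for every $\al$.
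\end{fact}
\begin{proof}
Choose $f_\al(n)$ so that $a^\al_j\le2^{-n}$ for all $j\ge f_\al(n)$. Let $J$ be the range of a strictly increasing function which eventually dominates every $f_\al$.
\end{proof}

\begin{fact}\label{basic}
$\mf p\le\pcv\le\tcv\le\mf b$.
\end{fact}
\begin{proof}
The point masses on a pseudointersection form a convex pseudointersection, so $\mf p\le\pcv$. It remains to see that $\pcv\le\mf b$. Fix an unbounded family $U$ of increasing functions with $|U|=\mf b$. The sets
\[A_{f,k}=\{(n,m)\in\om\times\om:n\ge k\text{ and }m>f(n)\}\qquad(f\in U,\ k\in\om)\]
have the sfip. Suppose that $(\mu_j)$ is a convex pseudointersection of them. For each $k$ choose $j(k)\ge k$ with $\mu_{j(k)}([k,\infty)\times\om)>1/2$, and let $g(k)$ be the largest second coordinate of a point of $\supp\mu_{j(k)}$. If $f\in U$ and $k$ is large, then $\mu_{j(k)}(A_{f,0})>1/2$. So the support contains a point $(n,m)$ with $n\ge k$ and $m>f(n)$, and $g(k)>f(k)$. Thus $g$ bounds $U$, a contradiction.
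\end{proof}

\section{Towers after adding a random real}\label{random}

Every $\BB$-name for a subset of $\om$ is given by a Borel function $2^\om\to\mc P(\om)$ applied to the random real. A Borel statement about such names is forced iff it holds almost everywhere. This is the setting of \cite{Hi00}.

We will convert a tower of Borel functions into a decreasing sequence of ground model sets, and then sample from a convex pseudointersection of that sequence. The sampling uses bits of the random real which are too far out to affect the tower. A similar use of $\mf b$ underlies Pawlikowski's theorem that $\BB$ forces $\cov(\mc N)\ge\mf b$ (see \cite{Pa}).

\begin{thm}\label{value}
$\pB=\pcv=\tcv$.
\end{thm}
\begin{proof}
First we show that $\pB\le\pcv$. Let $\mc A\subseteq\mc P(\om)$ have the sfip and size less than $\pB$. Fix a name for a pseudointersection of $\mc A$, and let $\mu_n$ be the distribution of its $n$th element. For $A\in\mc A$, almost surely all but finitely many elements lie in $A$, so $\mu_n(A)\to1$. Also $\mu_n(F)=0$ for finite $F$ and large $n$. Hence Fact \ref{hump} applies.

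By Fact \ref{basic}, it remains to prove $\tcv\le\pB$. By Theorem \ref{ms} applied in the extension, it suffices to show that $\BB$ forces that there is no tower of any height $\ka<\tcv$. Fix such a $\ka$, and note that $\ka<\mf b$. Let $T_\al:2^\om\to\mc P(\om)$ ($\al<\ka$) be Borel functions such that, whenever $\al\le\be$, for almost every $r$ the set $T_\al(r)$ is infinite and $T_\be(r)\subseteq^*T_\al(r)$. We will construct a name for a pseudointersection.

\smallskip
\underline{First step}: We make the sequence finitary. For $\al\le\be$ choose $h_{\al\be}\in\om^\om$ such that for all $l\ge h_{\al\be}(k)$,
\[\lam\{r:T_\al(r)\cap[k,l)=\emptyset\}\le2^{-k}\quad\text{and}\quad\lam\{r:T_\be(r)\setminus l\nsubseteq T_\al(r)\}\le2^{-k-1}.\]
Let $h$ eventually dominate all these functions, with $h(k)>k$. Put $i_0=0$, $i_{n+1}=h(i_n)$ and $I_n=[i_n,i_{n+1})$. Since $i_n\ge n$, for all $\al\le\be$ and almost all $n$ we have
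\begin{equation}\label{blocks}
\lam\{r:T_\al(r)\cap I_n=\emptyset\}\le2^{-n}\quad\text{and}\quad\lam\{r:T_\be(r)\cap I_n\nsubseteq T_\al(r)\}\le2^{-n}.
\end{equation}
For each $\al$ and $n$ choose $U_{\al,n}:2^\om\to\mc P(I_n)$ depending on finitely many bits, with
\begin{equation}\label{approx}
\lam\{r:U_{\al,n}(r)\ne T_\al(r)\cap I_n\}\le2^{-n}.
\end{equation}
As $\ka<\mf b$, there is an increasing $m\in\om^\om$ such that for every $\al$ and almost all $n$, the function $U_{\al,n}$ depends only on the first $m(n)$ bits.

Let $S_n$ be the finite set of all $g:2^\om\to I_n$ which depend only on the first $m(n)$ bits, and let $S=\bigcup_nS_n$. For $g\in S$ put
\[e_\al(g)=\lam\{r:g(r)\notin T_\al(r)\}.\]
For $\al<\be$ and almost all $n$, the following hold:
\begin{itemize}
\item[(i)] some $g\in S_n$ satisfies $e_\al(g)\le2\cdot2^{-n}$;
\item[(ii)] every $g\in S_n$ satisfies $e_\al(g)\le e_\be(g)+2^{-n}$.
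\end{itemize}
For (i), let $g(r)=\min U_{\al,n}(r)$ when this set is nonempty and $g(r)=i_n$ otherwise, and use \eqref{blocks} and \eqref{approx}. Statement (ii) follows from the second part of \eqref{blocks}.

\smallskip
\underline{Second step}: We define a decreasing sequence of subsets of $S$. Since $\ka<\mf b$, there is a sequence $(f_\al)_{\al\le\ka}$ in $\om^\om$ such that $f_\al(k)<f_\be(k)$ for almost all $k$ whenever $\al<\be$. Choose $k(n)\to\infty$ so slowly that $f_\ka(k(n))\le n$ for almost all $n$, and put
\[c_\al(n)=2+\max\{0,\,n-f_\al(k(n))\}.\]
Then $2\le c_\al(n)\le n+2$, and for $\al<\be<\ka$ we have $c_\be(n)+1\le c_\al(n)$ for almost all $n$. Let
\[B_\al=\bigcup_{n\in\om}\big\{g\in S_n:e_\al(g)\le c_\al(n)2^{-n}\big\}.\]
By (i), $B_\al$ is infinite. By (ii) and the finiteness of the sets $S_n$, we have $B_\be\subseteq^*B_\al$ for $\al<\be$. As $\ka<\tcv$, the sequence $(B_\al)_{\al<\ka}$ has a convex pseudointersection $(\mu_j)_{j\in\om}$.

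\smallskip
\underline{Third step}: We sample from $\mu_j$. Let $n_j$ and $N_j$ be the least and the greatest $n$ with $\mu_j(S_n)>0$. The supports are disjoint and each $S_n$ is finite, so $n_j\to\infty$. Choose a Borel map $\ga_j:2^\om\to\supp\mu_j$ with distribution $\mu_j$ which depends only on the bits in $[m(N_j),\infty)$. Define
\[x_j(r)=\ga_j(r)(r).\]

Fix $\al$, and let $j$ be so large that $U_{\al,n}$ depends only on the first $m(n)$ bits for all $n\ge n_j$. Suppose that $g\in S_n\cap B_\al\cap\supp\mu_j$. The event ``$g(r)\notin U_{\al,n}(r)$'' depends only on the first $m(N_j)$ bits, so it is independent of $\ga_j$. By \eqref{approx}, its measure is at most
\[e_\al(g)+2^{-n}\le(n+3)2^{-n}\le(n_j+3)2^{-n_j}.\]
Moreover, outside a set of measure at most $2^{1-n_j}$ we have $U_{\al,n}(r)=T_\al(r)\cap I_n$ for all $n\ge n_j$. Summing over the values of $\ga_j$, we obtain
\[\lam\{r:x_j(r)\notin T_\al(r)\}\le\mu_j(S\setminus B_\al)+(n_j+3)2^{-n_j}+2^{1-n_j}\longrightarrow0.\]

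By Fact \ref{rate}, there is an infinite $J$ over which these measures are summable for every $\al$. By the Borel--Cantelli lemma, for each $\al$ and almost every $r$ we have $\{x_j(r):j\in J\}\subseteq^*T_\al(r)$. This set is infinite because $x_j(r)\ge n_j$. So it names a pseudointersection.
\end{proof}

We recover Hirschorn's inequality, and we see that a counterexample to Question \ref{qH} must satisfy $\cov(\mc N)\le\mf p$.

\begin{cor}\label{bounds}
$\min\{\pB,\cov(\mc N)\}\le\mf p\le\pB\le\mf b$.
\end{cor}
\begin{proof}
The last two inequalities follow from Fact \ref{basic} and Theorem \ref{value}. Let $\mc A$ be an sfip family of size less than both $\pcv$ and $\cov(\mc N)$. By Fact \ref{rate}, it has a convex pseudointersection $(\mu_j)$ with $\sum_j(1-\mu_j(A))<\infty$ for all $A\in\mc A$. For each $A$, almost every point of $\prod_j\supp\mu_j$, with respect to $\prod_j\mu_j$, has all but finitely many coordinates in $A$. Since $|\mc A|<\cov(\mc N)$, a single point works for all $A$. Its range is a pseudointersection.
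\end{proof}

\section{Increasing $\mf p$ with a random real}\label{forcing}

Let $\mc F$ be a filter on $\om$. For $H:\om^{<\om}\to\mc F$ and $s\subseteq t$ in $\om^{<\om}$, put
\[\err_H(s,t)=\sum\Big\{\frac1{n+1}:|s|\le n<|t|\text{ and }t(n)\notin H(t{\upharpoonright}n)\Big\}.\]
The conditions of $\QQ(\mc F)$ are the triples $(s,H,\eps)$ where $s\in\om^{<\om}$, $H:\om^{<\om}\to\mc F$, and $\eps$ is a positive rational. We call $s$ the \emph{stem}. Let $(t,K,\de)\le(s,H,\eps)$ iff
\begin{itemize}
\item[(i)] $t\supseteq s$,
\item[(ii)] $K(u)\subseteq H(u)$ for every $u\in\om^{<\om}$,
\item[(iii)] $\err_H(s,t)\le\eps-\de$.
\end{itemize}
This is transitive, because $\err_H(s,u)\le\err_H(s,t)+\err_K(t,u)$ whenever $s\subseteq t\subseteq u$ and (ii) holds. Finitely many conditions with the same stem have a common extension: intersect the functions pointwise and take the least $\eps$. Hence $\QQ(\mc F)$ is $\sigma$-centered.

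\begin{fact}\label{adds}
$\QQ(\mc F)$ adds a convex pseudointersection of $\mc F$.
\end{fact}
\begin{proof}
If $y\in H(s)$ then $(s^\frown y,H,\eps)\le(s,H,\eps)$. So the union of the stems in the generic filter is some $x\in\om^\om$. Given $A\in\mc F$, densely many conditions have $H(u)\subseteq A$ for all $u$, and therefore $\sum\{1/(n+1):x(n)\notin A\}<\infty$. Let $\mu_j$ be the image under $x$ of the uniform measure on $[2^j,2^{j+1})$. Then
\[\mu_j(\om\setminus A)\le2\sum\Big\{\frac1{n+1}:n\ge2^j\text{ and }x(n)\notin A\Big\}\longrightarrow0.\]
Since $\mc F$ contains the cofinite sets, Fact \ref{hump} applies.
\end{proof}

Let $\ka$ be regular and uncountable. Following J.~Baumgartner and P.~Dordal \cite{BD}, call a sequence $(A_\al)_{\al<\ka}$ of subsets of $\om$ \emph{eventually narrow} if for every infinite $X$, the set $X\setminus A_\al$ is infinite for all large enough $\al$. Every tower is eventually narrow. They proved that Hechler forcing preserves such sequences. We prove the same for $\QQ(\mc F)$, even if the sequence consists of members of $\mc F$.

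\begin{lem}\label{preserve}
For every filter $\mc F$, the forcing $\QQ(\mc F)$ preserves all eventually narrow sequences. In particular, it preserves all towers.
\end{lem}
\begin{proof}
Let $\dot X$ be a name for an infinite subset of $\om$. For $s\in\om^{<\om}$ and a rational $\eps>0$, define the \emph{trace}
\[X_{s,\eps}=\big\{m\in\om:\text{no condition of the form }(s,K,\eps)\text{ forces }m\notin\dot X\big\}.\]
If $y\in\om$ and $0<\de\le\eps-1/(|s|+1)$, then $(s^\frown y,K,\de)\le(s,K,\eps)$ for every $K$. Hence
\begin{equation}\label{mono}
0<\de\le\eps-\frac1{|s|+1}\quad\text{implies}\quad X_{s^\frown y,\de}\subseteq X_{s,\eps}\ \text{ for every }y\in\om.
\end{equation}

\begin{claim}
The conditions $(t,K,\de)$ for which $X_{t,\de}$ is infinite are dense.
\end{claim}
\begin{proof}[Proof of the Claim]
Suppose that there is no such condition below $p=(s,H,\eps)$. Put $\eta=\eps/2$. By lengthening the stem we may assume that $1/(|s|+1)\le\eta$. Call $(t,\de)$ \emph{admissible} if $(t,H,\de)\le(s,H,\eta)$.

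Let $(t,\de)$ be admissible. Then $(t,H,\de+\eta)\le p$, so $X_{t,\de+\eta}$ is finite. By \eqref{mono}, this one finite set contains $X_{t^\frown y,\de}$ for all $y\in\om$. For each $m\in X_{t,\de+\eta}\setminus X_{t,\de}$, choose $K_m$ such that $(t,K_m,\de)\Vdash m\notin\dot X$. If $y\in K_m(t)$, then $(t^\frown y,K_m,\de)$ extends this condition, so $m\notin X_{t^\frown y,\de}$. Intersecting the finitely many sets $K_m(t)$, we get a set $B_{t,\de}\in\mc F$ such that
\begin{equation}\label{stable}
X_{t^\frown y,\de}\subseteq X_{t,\de}\ \text{ for every }y\in B_{t,\de}.
\end{equation}

We now define $H':\om^{<\om}\to\mc F$, with $H'(t)\subseteq H(t)$, by recursion on $|t|$. If $t\supseteq s$, then the number
\[\de(t)=\eta-\err_{H'}(s,t)\]
is already determined by the values of $H'$ on proper initial segments of $t$. If $\de(t)>0$, then $(t,\de(t))$ is admissible because $\err_H(s,t)\le\err_{H'}(s,t)$, and we put $H'(t)=H(t)\cap B_{t,\de(t)}$. For all other $t$ we put $H'(t)=H(t)$.

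Suppose that $t\supseteq s$ and $\de(t^\frown y)>0$. We check that $X_{t^\frown y,\de(t^\frown y)}\subseteq X_{t,\de(t)}$. If $y\in H'(t)$, then $\de(t^\frown y)=\de(t)$ and \eqref{stable} applies. Otherwise $\de(t^\frown y)=\de(t)-1/(|t|+1)$ and \eqref{mono} applies. By induction,
\[X_{t,\de(t)}\subseteq X_{s,\eta}\quad\text{whenever }t\supseteq s\text{ and }\de(t)>0.\]

The set $X_{s,\eta}$ is finite, since $(s,H,\eta)\le p$. So some $q=(t,K,\de)\le(s,H',\eta)$ forces $m\in\dot X$ for some $m\notin X_{s,\eta}$. By (iii), $\de(t)\ge\de>0$. Every condition with stem $t$ is compatible with $q$, so none of them forces $m\notin\dot X$. Thus $m\in X_{t,\de(t)}\subseteq X_{s,\eta}$, a contradiction.
\end{proof}

We finish as in \cite[Lem.~4.3]{BFV}. Let $(A_\al)_{\al<\ka}$ be eventually narrow. There are only countably many traces, so there is $\al_0<\ka$ such that $X_{t,\de}\setminus A_\al$ is infinite whenever $X_{t,\de}$ is infinite and $\al\ge\al_0$. Fix $\al\ge\al_0$, $k\in\om$ and a condition $p$. Choose $(t,K,\de)\le p$ with infinite trace, and $m\in X_{t,\de}\setminus A_\al$ with $m>k$. Some extension of $(t,K,\de)$ forces $m\in\dot X$. Hence $\dot X\setminus A_\al$ is forced to be infinite.
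\end{proof}

The next fact is standard (see \cite{BD}). We include the short argument.

\begin{fact}\label{limit}
Let $(A_\al)_{\al<\ka}$ be eventually narrow.
\begin{itemize}
\item[(a)] It remains so after any forcing of size less than $\ka$.
\item[(b)] Let $(\PP_\xi)_{\xi\le\zeta}$ be a finite support iteration of ccc forcings, where $\zeta$ is a limit ordinal. If every $\PP_\xi$ with $\xi<\zeta$ preserves the sequence, then so does $\PP_\zeta$.
\end{itemize}
\end{fact}
\begin{proof}
Let $G$ be generic, and suppose that $X=\dot X[G]$ is infinite and $X\subseteq^*A_\al$ for cofinally many $\al$. For each such $\al$ there are $q\in G$ and $k\in\om$ with $q\Vdash\dot X\setminus k\subseteq A_\al$. Note that $\ka$ is regular in $V[G]$.

(a): One pair $(q,k)$ works for cofinally many $\al$. The set $Z$ of all $\al$ for which it works belongs to $V$. Then $\bigcap_{\al\in Z}A_\al\in V$ contains $X\setminus k$, so it is infinite, a contradiction.

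(b): If $\mathrm{cf}(\zeta)>\om$, then $X$ belongs to an intermediate model. Otherwise there are $\xi<\zeta$ and $k$ such that
\[Z=\{\al<\ka:\exists\,q\in G\cap\PP_\xi\ \ q\Vdash_{\PP_\zeta}\dot X\setminus k\subseteq A_\al\}\]
is cofinal. Then $\bigcap_{\al\in Z}A_\al$ is an infinite set in $V[G\cap\PP_\xi]$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
First add Cohen reals $C_\al\subseteq\om$ ($\al<\ka$). Every infinite set in this extension is split by all but boundedly many $C_\al$. So the sequence given by $A_{2\al}=C_\al$ and $A_{2\al+1}=\om\setminus C_\al$ is eventually narrow. Also, $\theta^{<\theta}=\theta$ still holds.

Next perform a finite support iteration of length $\theta$, with iterands of two kinds:
\begin{itemize}
\item[(1)] $\QQ(\mc F)$, where $\mc F$ is the filter generated by an sfip family of size less than $\theta$;
\item[(2)] the usual $\sigma$-centered forcing adding a pseudointersection to an sfip family $\mc A$ of size less than $\ka$.
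\end{itemize}
A condition in (2) consists of a finite subset of $\om$ and a finite subset of $\mc A$, so this forcing has size less than $\ka$. The iteration is ccc and, up to a dense subset, has size $\theta$. Hence $\mf c\le\theta$ in the final model, and every family of fewer than $\theta$ reals appears at an intermediate stage. By the usual bookkeeping, we arrange that every family of the final model which is as in (1) or (2) is treated at some stage.

In the final model $\mf p\ge\ka$ by (2), and $\pcv\ge\theta$ by (1) and Fact \ref{adds}. So $\pB=\mf c=\theta$ by Theorem \ref{value}. By Lemma \ref{preserve} and Fact \ref{limit}, $(A_\al)_{\al<\ka}$ is still eventually narrow. Hence $\{C_\al:\al<\ka\}$ is a splitting family, and $\mf p=\mf h=\mf s=\ka$.
\end{proof}

Adding a random real does not change $\mf c$, and $\mf p=\mf c$ is equivalent to $\mathrm{MA}(\sigma$-centered$)$ by Bell's theorem (see \cite{Be}). This gives a negative answer to Question \ref{qH} in the following strong form.

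\begin{cor}
It is consistent, with arbitrarily large continuum, that $\mf p=\mf h=\mf s=\om_1$ while one random real forces $\mathrm{MA}(\sigma$-centered$)$, and hence $\mf p=\mf h=\mf s=\mf c$.
\end{cor}

The reflection argument of \cite{BD} and \cite[Thm.~4.4]{BFV} gives more in the smallest case.

\begin{thm}\label{alltowers}
In the above model with $\ka=\om_1$ and $\theta=\om_2$, all towers have height $\om_1$. Therefore every tower has a convex pseudointersection, and one random real adds a pseudointersection to each of them.
\end{thm}
\begin{proof}
Let $V_\xi$ ($\xi<\om_2$) be the intermediate models. They satisfy $\mathrm{CH}$. Since $\mf c=\om_2$, it is enough to refute the existence of a name $(\dot T_\al)_{\al<\om_2}$ for a tower.

By $\mathrm{CH}$ in $V_\xi$ and the ccc, for each $\xi<\om_2$ there is $\xi'<\om_2$ such that $\dot T_\xi$ is a $\PP_{\xi'}$-name and it is forced that no infinite set from $V_\xi$ is almost contained in $\dot T_{\xi'}$. Take $\ga<\om_2$ of cofinality $\om_1$ closed under $\xi\mapsto\xi'$. Then $(T_\al)_{\al<\ga}$ belongs to $V_\ga$. Every real of $V_\ga$ appears at an earlier stage, so a cofinal subsequence of it is a tower in $V_\ga$.

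The iterands of kind (2) are now countable. By Lemma \ref{preserve} and Fact \ref{limit}, the rest of the iteration preserves this tower. But $T_\ga$ is a pseudointersection of it, a contradiction. The last sentence of the theorem follows from $\pcv=\pB=\om_2$.
\end{proof}

\section{Projections in the Calkin algebra}\label{calkin}

Let $\pi$ be the quotient map onto the Calkin algebra. Every projection of the Calkin algebra is $\pi(P)$ for a projection $P$ on $\ell_2$. Moreover, $\pi(P)\ne0$ iff $P$ has infinite rank, and $\pi(Q)\le\pi(P)$ iff $(1-P)Q$ is compact (see \cite{Wo}). For $A\subseteq\om$, let $E_A$ be the projection onto $\ell_2(A)$. In particular, $E_k$ projects onto the first $k$ coordinates. We will often use that compact operators send orthonormal sequences to norm null sequences.

By Theorem \ref{value}, part (a) of Theorem \ref{main} follows once we prove
\[\pcv\le\mf p^*\le\mf t^*\le\tcv.\]
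We begin with the last inequality, which is the easier one. The link between diagonal projections and means is implicit in Wofsey's use of thin sets in \cite[Section 2]{Wo}.

\begin{lem}\label{upper}
$\mf t^*\le\tcv$.
\end{lem}
\begin{proof}
Let $\ka$ be an infinite cardinal, and assume that every decreasing sequence of nonzero projections of length at most $\ka$ has a nonzero lower bound. We show that $\ka<\tcv$.

Let $(T_\al)$ be a tower of height at most $\ka$, and let $\pi(Q)\ne0$ be below every $\pi(E_{T_\al})$. Take an orthonormal sequence $(w_n)$ in $\ran Q$, and put $\mu_n(A)=\|E_Aw_n\|^2$. Then $\mu_n(F)\to0$ for finite $F$, and $\mu_n(\om\setminus T_\al)=\|(1-E_{T_\al})Qw_n\|^2\to0$. By Fact \ref{hump}, the tower has a convex pseudointersection.

It remains to show that $\ka<\mf b$. Let $f_\al\in\om^\om$ ($\al<\ka$) be increasing. We build a decreasing sequence $(p_\al)_{\al\le\ka}$ of nonzero projections, starting with $p_0=1$ and using the assumption at limit stages. Given $p_\al$, choose an orthonormal sequence $(v^\al_k)_{k\in\om}$ in the range of a lift of $p_\al$ such that
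\[\|E_{f_\al(k)}v^\al_k\|\le2^{-k-3}.\]
Let $P_\al$ be the projection onto its closed span, and put $p_{\al+1}=\pi(P_\al)$.

Let $Q$ lift $p_\ka$, and fix an orthonormal sequence $(w_i)$ in $\ran Q$. Choose $g(n)$ so that $\|(1-E_{g(n)})w\|\le1/4$ for all unit vectors $w\in\operatorname{span}\{w_i:i<2n\}$. We claim that $g$ eventually dominates each $f_\al$.

As $(1-P_\al)Q$ is compact, there is $N$ such that $\|(1-P_\al)w\|\le1/4$ for all unit vectors $w\in\operatorname{span}\{w_i:i\ge N\}$. Suppose that $n>N$ and $g(n)\le f_\al(n)$. Since $2n-N>n$, there is a unit vector $w\in\operatorname{span}\{w_i:N\le i<2n\}$ orthogonal to $v^\al_0,\dots,v^\al_{n-1}$. Then $\|E_{g(n)}P_\al w\|\le\sum_{k\ge n}\|E_{g(n)}v^\al_k\|\le1/4$, and so
\[1=\|w\|\le\|(1-E_{g(n)})w\|+\|E_{g(n)}P_\al w\|+\|(1-P_\al)w\|\le3/4,\]
a contradiction.
\end{proof}

For the other inequality, we would like to turn a mean $\mu$ on a set of unit vectors into the single vector $\sum_v\sqrt{\mu(\{v\})}\,v$. This fails in general, because the cross terms $\langle Pv,v'\rangle$ need not be small. So we first select just one point from the support of each mean. This is done by a second use of $\pcv$ and a majority vote.

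\begin{lem}\label{select}
Let $\ka<\pcv$. For $n\in\om$, let $\mu_n$ be a probability measure on a finite set $D_n$, and let $A_{\al,n}\subseteq D_n$ ($\al<\ka$). Assume that for each $\al$ we have $\mu_n(A_{\al,n})\ge1-4^{-n}$ for almost all $n$. Then there are points $x_n\in D_n$, and means $\nu_j$ on $\om$ with pairwise disjoint supports, such that
\[\nu_j(\{n:x_n\in A_{\al,n}\})\to1\quad\text{for every }\al<\ka.\]
\end{lem}
\begin{proof}
Call $A\subseteq D_n$ \emph{big} if $\mu_n(A)\ge1-4^{-n}$. Let $L_n$ be the finite set of all pairs $(n,\mc S)$ where $\mc S$ is a family of at most $n$ big subsets of $D_n$. Put $L=\bigcup_nL_n$ and
\[M_\al=\{(n,\mc S)\in L:A_{\al,n}\in\mc S\}.\]
Any finitely many of the sets $M_\al$ have a common point in $L_n$ for all large $n$. So these sets have a convex pseudointersection $(\rho_j)$. Define $\nu_j(\{n\})=\rho_j(L_n)$. Each $L_n$ is finite, so after passing to a subsequence the $\nu_j$ have pairwise disjoint supports.

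For $n\in\supp\nu_j$, let
\[\mc S_n=\big\{A\subseteq D_n:\rho_j(\{(n,\mc S)\in L_n:A\in\mc S\})\ge\rho_j(L_n)/2\big\}.\]
The measures on the left add up, over all $A$, to at most $n\rho_j(L_n)$. Hence $|\mc S_n|\le2n$. All members of $\mc S_n$ are big and $2n\cdot4^{-n}<1$, so some $x_n\in D_n$ belongs to all of them. For the remaining $n$, choose $x_n$ arbitrarily.

If $n\in\supp\nu_j$ and $x_n\notin A_{\al,n}$, then $A_{\al,n}\notin\mc S_n$, so $\rho_j(L_n\setminus M_\al)\ge\nu_j(\{n\})/2$. Therefore
\[\nu_j(\{n:x_n\notin A_{\al,n}\})\le2\rho_j(L\setminus M_\al)\longrightarrow0.\qedhere\]
\end{proof}

\begin{lem}\label{lower}
$\pcv\le\mf p^*$.
\end{lem}
\begin{proof}
Let $\ka<\pcv$ be infinite, and let $P_\al$ ($\al<\ka$) be projections such that $\{\pi(P_\al):\al<\ka\}$ is centered. Recall that $\ka<\mf b$. Fix a countable set $D$ of finitely supported unit vectors which contains a dense subset of the unit sphere of $\ell_2([k,l))$ for all $k<l$. Put
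\[A^k_\al=\{v\in D:E_kv=0\text{ and }\|(1-P_\al)v\|\le2^{-k}\}.\]

These sets have the sfip. Indeed, given a finite $F\subseteq\ka$, take an orthonormal sequence $(u_i)$ in the range of a lift of a nonzero lower bound of $\{\pi(P_\al):\al\in F\}$. Then $\|E_ku_i\|\to0$ and $\|(1-P_\al)u_i\|\to0$ for $\al\in F$. Approximating $u_i$ for a large $i$, we see that $\bigcap_{\al\in F}A^k_\al\ne\emptyset$ for every $k$. These intersections decrease with $k$ and have no common point, so they are infinite.

Let $(\mu_j)$ be a convex pseudointersection of the sets $A^k_\al$. Since $P_\al E_k$ has finite rank, we can choose $f_\al(k)$ such that for all $j\ge f_\al(k)$,
\[\mu_j(A^k_\al)\ge1-4^{-k}\quad\text{and}\quad\|(1-E_j)P_\al E_k\|\le2^{-k}.\]
Let $f$ eventually dominate every $f_\al$, with $f(k)>k$. Starting from $l_0=0$, define
\[k_n=f(l_n),\qquad\mu'_n=\mu_{f(k_n)},\qquad D_n=\supp\mu'_n,\]
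and choose $l_{n+1}>k_n$ with $D_n\subseteq\ran E_{l_{n+1}}$. Then $n\le l_n<k_n<l_{n+1}$, and for each $\al$ and almost all $n$,
\begin{equation}\label{far}
\mu'_n(A^{k_n}_\al)\ge1-4^{-n}\quad\text{and}\quad\|(1-E_{k_n})P_\al E_{l_n}\|\le2^{-n}.
\end{equation}

Apply Lemma \ref{select} to the measures $\mu'_n$ and the sets $A_{\al,n}=D_n\cap A^{k_n}_\al$, and get $(x_n)$ and $(\nu_j)$. If $E_{k_n}x_n\ne0$, then $x_n$ lies in no $A_{\al,n}$, and we replace it by the $k_n$th basis vector. Now $x_n$ is a unit vector supported in $[k_n,l_{n+1})$, and for every $\al$ the set
\[G_\al=\{n:\|(1-P_\al)x_n\|\le2^{-n}\}\]
satisfies $\nu_j(G_\al)\to1$. The vectors
\[w_j=\sum_n\sqrt{\nu_j(\{n\})}\;x_n\]
are orthonormal, because the $x_n$ are orthonormal and the $\nu_j$ have disjoint supports.

Fix $\al$. By \eqref{far}, for almost all $n$ and all $m<n$,
\[|\langle(1-P_\al)x_m,x_n\rangle|=|\langle(1-E_{k_n})P_\al E_{l_n}x_m,x_n\rangle|\le2^{-n}.\]
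Let $n_j=\min\supp\nu_j$, so that $n_j\to\infty$. Expanding $\langle(1-P_\al)w_j,w_j\rangle$, we get for large $j$
\[\|(1-P_\al)w_j\|^2\le4^{-n_j}+\nu_j(\om\setminus G_\al)+2\sum_{n\ge n_j}n2^{-n}\longrightarrow0.\]

By Fact \ref{rate}, there is an infinite $J$ with $\sum_{j\in J}\|(1-P_\al)w_j\|^2<\infty$ for all $\al$. Let $Q$ be the projection onto the closed span of $\{w_j:j\in J\}$. Each $(1-P_\al)Q$ is Hilbert--Schmidt, hence compact. So $\pi(Q)$ is a nonzero lower bound.
\end{proof}

This completes the proof of Theorem \ref{main}. We collect its consequences for Question \ref{qW}.

\begin{cor}$ $
\begin{itemize}
\item[(a)] $\mf p\le\mf p^*=\mf t^*\le\mf b$, and $\mf p^*=\mf p$ whenever $\mf p<\cov(\mc N)$.
\item[(b)] It is consistent that $\mf t=\mf s=\om_1<\mf p^*=\mf t^*=\mf c$, with $\mf c$ arbitrarily large.
\item[(c)] It is consistent that for every tower $(T_\al)$, the projections $\pi(E_{T_\al})$ have a nonzero lower bound.
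\item[(d)] Adding one random real does not change $\mf p^*$, and forces $\mf p=\mf p^*$.
\end{itemize}
\end{cor}
\begin{proof}
Combine Theorem \ref{main} (a) with Corollary \ref{bounds} for (a), with Theorem \ref{main} (b) for (b), and with Theorem \ref{alltowers} for (c).

For (d), note that $\BB*\dot\BB$ is forcing equivalent to $\BB$. By Theorem \ref{main} (a) applied in $V^\BB$, the value of $\mf p^*$ there is the value of $\mf p$ in $V^{\BB*\dot\BB}$. This is $\pB$, which is both the value of $\mf p$ in $V^\BB$ and the value of $\mf p^*$ in $V$.
\end{proof}

\section{Further questions}\label{questions}

We have seen that one random real can increase $\mf h$ and $\mf s$ as well, but we have computed the new value only for $\mf p$ and $\mf t$.

\begin{que}
Can the values of $\mf h$ and $\mf s$ after adding one random real be described in the ground model in terms of projections in the Calkin algebra?
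\end{que}

The proof of Theorem \ref{value} uses both the additivity of $\lam$ and the independence of the bits of a random real.

\begin{que}
Can a Maharam algebra force $\mf p$ to be larger than the ground model value of $\mf p^*$?
\end{que}

\end{document}
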